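\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{mathtools, booktabs, hyperref}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Reconstruction of permutations from sets of patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$th shadow of a permutation is the set of patterns obtained by deleting $k$ of its terms. It is proved that, for $k\ge2$, every permutation of length at least $3k+1$ is determined by its $k$th shadow. This bound is best possible, and it settles the set reconstruction problem of Smith and Raykova.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

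Under pattern containment the finite permutations form a ranked poset $\sym$, and the elements covered by a permutation $\pi$ make up its \emph{shadow} $\Delta\pi$. Smith \cite{smith} proved in 2006 that a permutation of length five or more can be recovered from its shadow. Albert, Atkinson and Claesson \cite{aac} built their classification of the isomorphisms between pattern classes on this fact. By looking at a shortest counterexample they confined all ambiguity to $2413$, $3142$ and their patterns, and they then worked out how far each ambiguity propagates to longer permutations.

Smith also asked what happens when $k$ terms are deleted. The resulting patterns may be given as a multiset or as a set, and the multiset problem is much the better understood. Raykova \cite{raykova} showed that the multiset determines every permutation of length at least $k^2/4+2k+4$, and Ma, Zhong and Zhang \cite{mzz} lowered this to $k+O(\sqrt{k\log k})$. We shall be concerned with the \emph{set} of these patterns, which we call the \emph{$k$th shadow} and denote by $\Delta^k\pi$. For this the basic question, stated explicitly as open by Vatter \cite{vatter}, is:
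\begin{quote}
{\it
Is every sufficiently long permutation determined by its $k$th shadow and, if so, how long must it be?
}
\end{quote}

Raykova wrote $N'_k$ for the least length from which this holds, and proved that $N'_k>2k$. Vatter solved the problem for layered permutations, where the threshold is $3k+1$, and so $N'_k\ge 3k+1$. The analogous thresholds are known for words ($2k+1$, by Sch\"utzenberger and Simon \cite[Theorem 6.2.16]{lothaire}) and for integer partitions \cite{monks,vatter2}. For arbitrary permutations and general $k$, to our knowledge, not even the finiteness of $N'_k$ has been established. We shall determine it exactly.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $1\le k<n$. The permutations of length $n$ have pairwise distinct $k$th shadows if and only if $n\ge3k+1$. In particular $N'_k=3k+1$ for all $k\ge2$.
\end{theorem}

The ``only if'' part comes from Vatter's example and the case $k=1$ is Smith's theorem; what is new is the ``if'' part for $k\ge2$. Its proof uses the encoding of wedge classes from \cite{aac}, and the form of Smith's theorem given there. We take a shortest counterexample, use Smith's theorem at the lowest lengths, and show that the ambiguity between $2413$ and $3142$ does not propagate. Two further ingredients make the induction work.
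\begin{enumerate}
\item
We look at the same time for a pattern of $\pi$ avoided by $\sigma$ and for a pattern of $\sigma$ avoided by $\pi$, and we bound the \emph{sum} of their lengths. This sum behaves well when a strip is cut from one side of the two diagrams.
\item
We use all four sides of the diagrams. If each of the four cuts destroys the difference between $\pi$ and $\sigma$ then, up to symmetry, both are made of a few monotone segments.
\end{enumerate}

Section \ref{prep} sets up these tools. In Section \ref{results} we treat the pairs that no cut can shorten and complete the proof.

\section{Preparatory results}\label{prep}

We write $\pi_{[i,j]}$ for the pattern formed by $\pi(i),\dots,\pi(j)$. The \emph{symmetries} are the eight automorphisms of $\sym$ generated by reverse, complement and inverse. A symmetry is always applied to both members of a pair of permutations. We call $\{2413,3142\}$ the \emph{exceptional pair}; every symmetry maps it to itself. Smith's theorem will be used in the following form, given in \cite[Proposition 2]{aac}.

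\begin{proposition}\label{prop:smith}
Two distinct permutations of length $n\ge4$ have distinct shadows unless they are the exceptional pair.
\end{proposition}

Let $\pi$ and $\sigma$ be distinct permutations of length $n$. Define $s(\pi,\sigma)$ to be the least length of a permutation contained in $\pi$ but not in $\sigma$, so that $s(\pi,\sigma)\le n$, and put
\[
S(\pi,\sigma)=s(\pi,\sigma)+s(\sigma,\pi),
\qquad
F(n)=n+\left\lceil\frac{n+5}{3}\right\rceil .
\]
The quantity $S$ is unchanged by symmetries and by exchanging $\pi$ with $\sigma$. The statement that we prove by induction is the following.

\begin{theorem}\label{thm:sum}
If $\pi$ and $\sigma$ are distinct permutations of length $n$, and are not the exceptional pair, then $S(\pi,\sigma)\le F(n)$.
\end{theorem}

For $n\le3$ this holds because $2n\le F(n)$. For $n=4$ and $n=5$ we have $F(n)=2n-1$, and it is Proposition \ref{prop:smith}. The exceptional pair has $S=8=F(4)+1$.

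We shall need two facts about words. A \emph{subword} is a subsequence, not necessarily contiguous, and a \emph{run} is a maximal block of equal letters. The \emph{signature} of $\pi$ is the word $u_1\cdots u_{n-1}$ with $u_i=U$ if $\pi(i)<\pi(i+1)$ and $u_i=D$ otherwise. From now on $u$ and $v$ denote the signatures of $\pi$ and $\sigma$. If $X$ is one of the letters $U,D$ then $\bar X$ is the other.

\begin{lemma}\label{lem:sig}
\leavevmode
\begin{enumerate}
\item If a permutation with signature $w$ occurs in $\pi$ at positions $p_1<p_2<\cdots$, then each $w_i$ is equal to some $u_j$ with $p_i\le j<p_{i+1}$. In particular $w$ is a subword of $u$.
\item If $w$ is obtained from $u$ by shortening some runs, leaving each non-empty, and then deleting some letters from the two ends, then $w$ is the signature of a pattern of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sequence cannot rise from one term to a later one without an ascent between them, nor fall without a descent. This gives (1). For (2), deleting the middle one of three consecutive terms in monotone order shortens a run, and deleting an end term deletes an end letter.
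\end{proof}

The second fact is a two-sided form of the binary case of the Sch\"utzenberger--Simon theorem, and its proof is the standard one.

\begin{lemma}\label{lem:words}
Let $x$ and $y$ be distinct words of length $N$ over $\{\lt,\rt\}$ with the same number of each letter. After exchanging $x$ and $y$ if necessary, there are positive integers $i,j,i',j'$ with sum $N+2$ such that $\lt^i\rt^j$ is a subword of $x$ but not of $y$, and $\rt^{j'}\lt^{i'}$ is a subword of $y$ but not of $x$.
\end{lemma}

\begin{proof}
Let each word have $p$ letters $\lt$ and $q$ letters $\rt$. At the first place where they differ we may suppose that $x$ has its $i$th letter $\lt$ and $y$ has its $j'$th letter $\rt$. Put $j=q-j'+1$ and $i'=p-i+1$. The $i$th letter $\lt$ is followed by exactly $j$ letters $\rt$ in $x$, and by fewer in $y$. The $j'$th letter $\rt$ is followed by exactly $i'$ letters $\lt$ in $y$, and by fewer in $x$.
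\end{proof}

We now decide how wide a strip to cut from the left of $\pi$ and $\sigma$. Let $a\ge0$ be the length of the longest common prefix of $u$ and $v$ in which all letters are equal. Since $\pi\ne\sigma$ we have $a\le n-2$. The \emph{left margin} of the pair is
\[
m=
\begin{cases}
\max(3,a+1) & \text{if $u_{a+1}=v_{a+1}$},\\
a+3 & \text{if $u_{a+1}\ne v_{a+1}$}.
\end{cases}
\]
In the first case $a\ge1$, so $m$ is $a+1$ or $a+2$. In both cases $m\ge3$. To \emph{trim} the pair on the left is to delete the first $m$ terms of each permutation (all of them if $m\ge n$).

The left margin is unchanged by complementation. Applying symmetries we therefore obtain a margin, and a way of trimming, for each of the other three sides of the diagram. Trimming on the right, at the bottom or at the top deletes the appropriate number of last, smallest or largest terms.

\begin{proposition}\label{prop:trim}
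Suppose that trimming $\pi,\sigma$ on a side with margin $m$ leaves distinct permutations $\pi',\sigma'$. Then
\[
S(\pi,\sigma)\le S(\pi',\sigma')+m+1 .
\]
If $m=3$ then moreover $s(\pi,\sigma)\le s(\pi',\sigma')+2$ and $s(\sigma,\pi)\le s(\sigma',\pi')+2$.
\end{proposition}

\begin{proof}
We may take the side to be the left. Let $e$ be $m$ or $m+1$, and suppose that $\rho$ is contained in $\pi_{[1,e]}$ but not in $\sigma_{[1,e-1]}$. We claim that
\begin{equation}\label{eq:glue}
s(\pi,\sigma)\le s(\pi',\sigma')+|\rho| .
\end{equation}
Let $\tau$ be a shortest pattern of $\pi'$ not contained in $\sigma'$. In $\pi$ take the union of an occurrence of $\rho$ in positions at most $e$ and an occurrence of $\tau$ in positions greater than $m$. Suppose that the pattern of this union occurs in $\sigma$. As $\sigma'$ avoids $\tau$, the copy of $\tau$ begins at a position at most $m$. The copy of $\rho$ ends strictly before that position if $e=m$, and no later than it if $e=m+1$. Either way $\rho$ occurs in $\sigma_{[1,e-1]}$, a contradiction. This proves \eqref{eq:glue}, and the same holds with $\pi$ and $\sigma$ exchanged.

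If $u_{a+1}=v_{a+1}$ we may assume, by complementation, that both signatures begin with $U^aD$. Then $21$ occurs in the first $a+2$ terms of both permutations and in the first $a+1$ terms of neither. So \eqref{eq:glue} applies in both directions with $e=a+2$ and $\rho=21$, at a total cost of $4\le m+1$.

Otherwise we may assume that $u$ begins with $U^aD$ and $v$ with $U^{a+1}$, and we take $e=m=a+3$. To bound $s(\pi,\sigma)$ we use $\rho=21$, and to bound $s(\sigma,\pi)$ we use the increasing permutation of length $a+2$. The total cost is $a+4=m+1$.

When $m=3$ every pattern $\rho$ used above has length two, which gives the last assertion.
\end{proof}

The next lemma is what prevents the exceptional pair from giving rise to longer exceptions.

\begin{lemma}\label{lem:seven}
Let $n=7$, and suppose that trimming $\pi,\sigma$ on a side with margin $3$ leaves the exceptional pair. Then $S(\pi,\sigma)\le11=F(7)$.
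\end{lemma}

\begin{proof}
We may assume that $\pi_{[1,4]}=2413$ and $\sigma_{[1,4]}=3142$, the side being the right. Suppose that $S(\pi,\sigma)\ge12$. By Proposition \ref{prop:trim} neither summand exceeds $6$, so both equal $6$. Thus $\pi$ and $\sigma$ have the same patterns of length at most five. It follows that
\begin{equation}\label{eq:triples}
\begin{gathered}
\text{every pattern of length three in $\pi_{[3,7]}$ occurs in $\sigma_{[4,7]}$, and}\\
\text{every pattern of length three in $\sigma_{[3,7]}$ occurs in $\pi_{[4,7]}$.}
\end{gathered}
\end{equation}
Indeed, adjoin the first two terms to the three given ones. Since $u_1\ne v_1$, an occurrence of the resulting pattern in the other permutation has its second term at position $3$ or later.

The left margin is $3$. If $\pi_{[4,7]}$ and $\sigma_{[4,7]}$ were distinct and not exceptional, Propositions \ref{prop:smith} and \ref{prop:trim} would give $S(\pi,\sigma)\le7+4$. They are not exceptional either: by the Erd\H{o}s--Szekeres theorem $\pi_{[3,7]}$ contains $123$ or $321$, and by \eqref{eq:triples} so does $\sigma_{[4,7]}$. Hence both are equal to one permutation $\theta$. Taking complements and exchanging $\pi$ with $\sigma$ preserves our assumptions, so we may suppose that $\theta$ begins with an ascent. Then $u=UDUUu_5u_6$.

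For $i=5,6,7$ the terms of $\sigma$ in positions $1,2,3,4,i$ have a signature $DUDZ_i$, and this must be a subword of $u$. That forces $u_5=D$ and $Z_i=u_6$. Since $Z_5=U$ we get $u_6=U$ and $\sigma(4)<\sigma(i)$ for all three $i$. So $\theta$ begins with $1$ and has signature $UDU$; it is $1423$ or $1324$.

Each of the triples $\sigma(3)\sigma(4)\sigma(i)$ has pattern $213$ or $312$, and by \eqref{eq:triples} this pattern occurs in $\theta$. If $\theta=1423$, which avoids $213$, then $\sigma(3)>\sigma(5)>\sigma(6)$. This contradicts \eqref{eq:triples}, because $\theta$ avoids $321$. If $\theta=1324$, which avoids $312$, then $\sigma(3)<\sigma(i)$ for all three $i$, and so $\sigma=3142657$. But this permutation avoids $2413$, which $\pi$ contains.
\end{proof}

Our last tool says that a permutation can be reassembled from four overlapping pieces.

\begin{lemma}\label{lem:four}
Let $m_1,m_2,m_3,m_4$ be non-negative integers with $m_1+m_2\le n$ and $m_3+m_4\le n$, at least one inequality being strict. A permutation of length $n$ is determined by the four patterns obtained by deleting, respectively, its first $m_1$, its last $m_2$, its smallest $m_3$ and its largest $m_4$ terms.
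\end{lemma}

\begin{proof}
Let $\pi$ and $\sigma$ give the same four patterns. Taking inverses if necessary, assume that $m_3+m_4<n$, and choose $c$ with $m_3<c\le n-m_4$. The values $1,\dots,c$ appear in the same order in $\pi$ as in $\sigma$, and so do the values $c,\dots,n$. Hence $c$ occupies the same position $p$ in both. It remains to show that the values less than $c$ occupy the same set of positions in both.

Let $L$ consist of the first $m_1$ positions and $R$ of the last $m_2$. These sets are disjoint, so by reversal we may assume that $p\notin R$. The two permutations have the same pattern outside $R$. So for $i\notin R$ we have $\pi(i)<c$ if and only if $\sigma(i)<c$. Consequently they have equally many values less than $c$ inside $R$. They also have the same pattern on $R$, since $R$ is disjoint from $L$, and so these values lie in the same positions.
\end{proof}

\section{The irreducible pairs}\label{results}

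Call a pair of distinct permutations of the same length \emph{irreducible} if, for each of the four sides, trimming on that side leaves two equal permutations. Most of this section is devoted to the following bound.

\begin{proposition}\label{prop:irr}
An irreducible pair of length $n\ge6$ has $S(\pi,\sigma)\le n+4$.
\end{proposition}

Let $\pi,\sigma$ be such a pair, with left, right, bottom and top margins $m_1,m_2,m_3,m_4$. Taking inverses if necessary we assume that
\begin{equation}\label{eq:order}
m_1+m_2\ge m_3+m_4 .
\end{equation}
Since $\pi\ne\sigma$, Lemma \ref{lem:four} then gives
\begin{equation}\label{eq:wide}
m_1+m_2\ge n .
\end{equation}
Reverse and complement preserve both inequalities. We shall show that, up to these two symmetries, the pair belongs to one of the five families in Table \ref{families}.

\begin{table}[ht]
\caption{Signatures of irreducible pairs ($X,Y\in\{U,D\}$)}
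\label{families}
\begin{center}
\begin{tabular}{lll}
\toprule
Family & Signatures & Conditions\\
\midrule
I & $u=X^azY^b$,\quad $v=X^az'Y^b$ & $z\ne z'$, $|z|=|z'|\le3$, $a,b\ge0$\\
II & $u=v=U^aD^b$ & $a,b\ge1$\\
III & $u=v=U^aDU^b$ & $a,b\ge1$\\
IV & $u=v=UD\bar YY^{n-4}$ & $\pi_{[1,3]}=\sigma_{[1,3]}$\\
V & $u=v$ & $n=6$, $u_1\ne u_2$, $u_4\ne u_5$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

Let $X^a$ be the longest common prefix of $u$ and $v$ in which all letters are equal, and $Y^b$ the longest such common suffix.

Suppose first that $u\ne v$. By irreducibility every index $p$ with $u_p\ne v_p$ satisfies $n-m_2\le p\le m_1$. If $a+1$ is such an index then $a+1\ge n-m_2\ge n-b-3$. If $n-1-b$ is such an index then $n-1-b\le m_1\le a+3$. If neither is, then $m_1\le a+2$ and $m_2\le b+2$, and we apply \eqref{eq:wide}. In every case $n\le a+b+4$, and the pair is in Family I.

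Suppose next that $u=v$. This word has at least two runs, of which $X^a$ is the first and $Y^b$ the last, so we may write $u=X^azY^b$. Here $m_1=a+1$, except that $m_1=a+2$ when $a=1$, and similarly for $m_2$. By \eqref{eq:wide},
\[
|z|=n-1-a-b\le 1+(m_1-a-1)+(m_2-b-1).
\]
If $|z|=0$ or $|z|=1$ we have Family II or III. If $|z|=2$ we may assume that $a=1$ and $X=U$. Then $z=D\bar Y$ and $b=n-4\ge2$, so $m_2=n-3$, and irreducibility gives $\pi_{[1,3]}=\sigma_{[1,3]}$. This is Family IV. If $|z|=3$ then $a=b=1$ and we have Family V.

\subsection*{Family I: different signatures}

As $n\ge6$ we cannot have $a=b=0$. By reversal assume that $a\ge1$, so that both signatures begin with $X$. Let $u$ have $p$ runs and $v$ have $q$ runs, where we may take $p\ge q$. Clearly $p\le5$, with equality only if $z=\bar XX\bar X$, $Y=X$ and $b\ge1$. In that event $v$ has an odd number of runs, and fewer than five. Thus either $p>q$ and $q\le3$, or $p=q\le4$.

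Let $p>q$. By Lemma \ref{lem:sig} the alternating word of length $q$ that begins with $\bar X$ is the signature of a pattern of $\pi$. It is not a subword of $v$, since its letters would have to come from $q$ different runs, none of them the first. Hence $s(\pi,\sigma)\le q+1\le4$, and $S(\pi,\sigma)\le n+4$.

Let $p=q$, so that $q\ge2$. Denote the run lengths of $u$ by $x_1,\dots,x_q$ and those of $v$ by $y_1,\dots,y_q$. Choose $i$ and $j$ with $x_i>y_i$ and $y_j>x_j$. Form $w$ from $u$ by keeping $y_i+1$ letters of run $i$, one letter of each run $h\ne i$ with $1<h<q$, and nothing else. By Lemma \ref{lem:sig}, $w$ is the signature of a pattern of $\pi$, and this pattern has length at most $y_i+q$.

Suppose that $w$ is embedded in $v$. A letter that came from run $h$ of $u$ goes to a run of $v$ whose index has the parity of $h$, and letters from later runs go to later runs. The first letter of $w$ came from run $1$ or $2$, so, working from the left, letters from run $h$ go to runs of index at least $h$. Working from the right, they go to runs of index at most $h$. But run $i$ of $v$ cannot hold $y_i+1$ letters. Therefore $s(\pi,\sigma)\le y_i+q$, and likewise $s(\sigma,\pi)\le x_j+q$. Since $y_i+y_j\le(n-1)-(q-2)$ we obtain
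\[
S(\pi,\sigma)\le y_i+y_j-1+2q\le n+q\le n+4 .
\]

\subsection*{Family II: the signature $U^aD^b$}

Both permutations lie in the wedge class of permutations that increase to their maximum and then decrease. We use the encoding of wedge classes from \cite[Section 2]{aac}. Read the values other than the maximum in increasing order, and record $\lt$ or $\rt$ according as the value lies to the left or right of the maximum. This is a bijection onto the words over $\{\lt,\rt\}$. Deleting the maximum deletes the last letter, and deleting any other term deletes its own letter. So pattern containment corresponds to the subword order.

Lemma \ref{lem:words}, with $N=n-1$, provides two words of total length $n+1$. They encode patterns of total length $n+3$, and hence $S(\pi,\sigma)\le n+3$.

\subsection*{Family III: the signature $U^aDU^b$}

Each permutation consists of a left and a right increasing segment, of lengths $a+1$ and $b+1$. It is determined by the word that records, for the values $1,\dots,n$ in turn, which segment contains them. Let $x$ and $y$ be the words of $\pi$ and $\sigma$, and apply Lemma \ref{lem:words} with $N=n$, exchanging $\pi$ and $\sigma$ if necessary.

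In $\pi$ select terms that spell $\lt^i\rt^j$, together with the terms in positions $a+1$ and $a+2$. In $\sigma$ select terms that spell $\rt^{j'}\lt^{i'}$. In each selection the last left term is greater than the first right term. An occurrence in the other permutation must place these two terms on opposite sides of its only descent. It therefore sends left terms to left terms and right terms to right terms. This would make $\lt^i\rt^j$ a subword of $y$, or $\rt^{j'}\lt^{i'}$ a subword of $x$. So neither pattern occurs in the other permutation, and $S(\pi,\sigma)\le(n+2)+2$.

\subsection*{Family IV: the signature $UD\bar YY^{n-4}$}

The signature is $UDDU^{n-4}$ or $UDUD^{n-4}$. In both cases Lemma \ref{lem:sig} shows that, in either permutation,
\begin{enumerate}
\item[(A)] three terms with signature $D\bar Y$ have their middle term in position $3$;
\item[(B)] three terms with signature $U\bar Y$ have their first term in position $1$.
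\end{enumerate}

Let $R=\{4,\dots,n\}$. The permutations have the same monotone pattern on $R$, and the same pattern, $132$ or $231$, on $\{1,2,3\}$. As they are distinct there is some $j\le3$ for which the number of terms in $R$ below the $j$th term is not the same in both. Say that this number is $h$ in $\pi$ and is greater than $h$ in $\sigma$.

Let $P$ be the set of positions $i\in R$ with $\pi(i)>\pi(j)$, and let $Q$ be the set of positions of the $h+1$ smallest terms of $\sigma$ in $R$. The latter terms are all below $\sigma(j)$, and
\begin{equation}\label{eq:few}
\begin{gathered}
\text{$\sigma$ has fewer than $|P|$ terms in $R$ above $\sigma(j)$,}\\
\text{$\pi$ has fewer than $|Q|$ terms in $R$ below $\pi(j)$.}
\end{gathered}
\end{equation}
Both sets are non-empty and $|P|+|Q|=n-2$. Position $4$ holds the largest or the smallest term in $R$, so it lies in $P$ or in $Q$. Thus the sets $P^+=P\cup\{1,2,3,4\}$ and $Q^+=Q\cup\{1,2,3,4\}$ have total size at most $n+5$.

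By (A), an occurrence in $\sigma$ of the pattern of $\pi$ on $P^+$ fixes position $3$. It therefore fixes positions $1$ and $2$ and sends $P$ into $R$, which contradicts \eqref{eq:few}. In the same way the pattern of $\sigma$ on $Q^+$ does not occur in $\pi$. To reach $n+4$ we show that one position can be discarded from one of the two sets.

If $j\ne1$, discard $1$ from $Q^+$. An occurrence in $\pi$ still fixes position $3$ and sends $Q$ into $R$. Since $\pi(1)<\pi(2)$, it sends position $j$ to a term no greater than $\pi(j)$. This contradicts \eqref{eq:few}.

If $j=1$ and the first three terms form $231$, discard $2$ from $P^+$. Positions $1,3,4$ have signature $D\bar Y$, so an occurrence in $\sigma$ again fixes position $3$ and sends $P$ into $R$. Since $\sigma(1)<\sigma(2)$, it sends position $1$ to a term no less than $\sigma(1)$. This contradicts \eqref{eq:few}.

If $j=1$ and the first three terms form $132$, discard $2$ from $Q^+$. Positions $1,3,4$ have signature $U\bar Y$, so by (B) an occurrence in $\pi$ fixes position $1$. It must then use $h+1$ terms below $\pi(1)$, whereas the whole of $\pi$ has only $h$.

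\subsection*{Family V: pairs of length six}

Here $m_1=m_2=3$, so $m_3=m_4=3$ by \eqref{eq:order}. If $S(\pi,\sigma)>10$ we may assume that $s(\pi,\sigma)=6$, that is, $\Delta\pi\subseteq\Delta\sigma$. Then $\pi_{[2,6]}$ is obtained by deleting a term of $\sigma$. Its signature begins with $u_2\ne v_1$, so the deleted term is one of the first two. Hence $\pi_{[3,6]}=\sigma_{[3,6]}$. The same argument at the other end gives $\pi_{[1,4]}=\sigma_{[1,4]}$. By irreducibility Lemma \ref{lem:four} now applies with the integers $2,2,3,3$, and it gives $\pi=\sigma$. This contradiction completes the proof of Proposition \ref{prop:irr}.

\subsection*{The two theorems}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $\pi,\sigma$ be a counterexample of least length $n$. We saw in Section \ref{prep} that $n\ge6$, and so $F(n)\ge n+4$. By Proposition \ref{prop:irr} the pair is not irreducible. Thus trimming on some side, with margin $m\ge3$, leaves distinct permutations. If these are not the exceptional pair then
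\begin{align*}
S(\pi,\sigma)
&\le F(n-m)+m+1 && \text{by Proposition \ref{prop:trim} and minimality}\\
&\le F(n) && \text{since $m\ge3$.}
\end{align*}
If they are the exceptional pair then $n=m+4$. For $m\ge4$ Proposition \ref{prop:trim} gives $S(\pi,\sigma)\le m+9=n+5\le F(n)$, and for $m=3$ Lemma \ref{lem:seven} gives $S(\pi,\sigma)\le F(n)$. So there is no counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge3k+1$, and let $\pi$ and $\sigma$ be distinct of length $n\ge5$. The inequality $n\ge3k+1$ is equivalent to $(n+5)/3\le n-2k+1$, so Theorem \ref{thm:sum} gives
\[
S(\pi,\sigma)\le F(n)\le 2(n-k)+1 .
\]
One of the two permutations therefore has a pattern of length at most $n-k$ that the other avoids. Enlarging an occurrence of it to $n-k$ terms shows that $\Delta^k\pi\ne\Delta^k\sigma$.

For the converse we use the example of Vatter \cite{vatter}. Let
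\[
\pi=132\oplus\dots\oplus132,\qquad \sigma=213\oplus\dots\oplus213
\]
be direct sums with $k$ summands each. Every pattern of either is a direct sum of copies of $1$ and $21$. Conversely, every such sum of length at most $2k$ is contained in $\pi$. Indeed, if its length is at least two then it begins with $21$, $1\oplus1$ or $1\oplus21$; we place this part in the first summand of $\pi$ and use induction on $k$. Applying reverse and complement gives the same conclusion for $\sigma$. Hence $\Delta^k\pi=\Delta^k\sigma$, which deals with $n=3k$.

Finally, deleting the last term of a permutation changes its $k$th shadow by deleting the last term of every member. So for $k<n<3k$ the permutations $\pi_{[1,n]}$ and $\sigma_{[1,n]}$ also have the same $k$th shadow. They are distinct, since only the first begins with an ascent.
\end{proof}

\section{Conclusion}

Apart from the exceptional pair, arbitrary permutations have the same reconstruction threshold as layered ones. In terms of the length of the patterns that are given, Theorem \ref{thm:main} reads as follows.

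\begin{corollary}
For $n\ge5$, the least $h$ such that the permutations of length $n$ are distinguished by their sets of patterns of length $h$ is $\lfloor 2n/3\rfloor+1$.
\end{corollary}

When multiplicities are given as well, patterns of length $O(\sqrt{n\log n})$ suffice \cite{mzz}.

We can also return to the setting of \cite{aac}, where an isomorphism is followed upwards from each length to the next. Theorem \ref{thm:main} allows the lengths to grow geometrically.

\begin{corollary}
Let $4\le n_1<n_2<\cdots$ satisfy $2n_{i+1}<3n_i$ for all $i$. Let $\A'$ and $\B'$ be the subposets formed by the permutations of these lengths in two pattern classes $\A$ and $\B$. Two length-preserving isomorphisms $f,g:\A'\to\B'$ that agree at length $n_1$ are equal.
\end{corollary}

\begin{proof}
Suppose that they agree at length $n_i$. Let $\pi\in\A'$ have length $n_{i+1}$ and put $k=n_{i+1}-n_i$. Then
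\[
\Delta^k(\pi^f)=(\Delta^k\pi)^f=(\Delta^k\pi)^g=\Delta^k(\pi^g).
\]
Since $n_{i+1}\ge3k+1$, Theorem \ref{thm:main} gives $\pi^f=\pi^g$.
\end{proof}

The ratio $3/2$ cannot be improved. If $2n_2\ge3n_1$ then two permutations of length $n_2$ have the same patterns of length $n_1$, and exchanging them is an automorphism of those two levels of $\sym$ that fixes the lower one. We have not classified such pairs. It would be interesting to know whether, for large $k$, Vatter's example and its reverse are the only pairs of length $3k$ with a common $k$th shadow.

\end{document}
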